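# All possible thematic indices of a matrix function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Peller proved, under a hypothesis on the essential norm of a Hankel operator, that monotone thematic factorizations exist and that their indices are unique. Under the same hypothesis we determine the index sequences of all thematic and partial thematic factorizations, for matrices of any size. We show that recognizing these sequences is strongly NP-complete, already for diagonal monomial matrices. We also prove that uniqueness of the monotone indices needs no essential norm hypothesis, whereas existence can fail without it.

## 1. Introduction

### Definitions

All functions are defined on the unit circle, and pointwise statements hold almost everywhere. For a bounded $m\times n$ matrix function $\Phi$, let $H_\Phi f=\mathbb P_-\Phi f$ and $T_\Phi f=\mathbb P_+\Phi f$ be the Hankel and Toeplitz operators on $H^2(\mathbb C^n)$. The essential norm is denoted by $\|\cdot\|_e$.

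A matrix function $G\in H^\infty$ is *inner* if $G^*G=I$, and *co-outer* if multiplication by $G^T$ on $H^2$ has dense range. A unitary-valued function $(v\ \ \overline\Theta)$ is *thematic* if the column $v$ and the matrix $\Theta$ are inner and co-outer. Empty matrices are allowed.

A *step* for $\Phi$ is a representation
$$\Phi=t\,u\,\overline w\,v^*+\Xi\Psi\Theta^T, \tag{1}$$
where $(v\ \overline\Theta)$ and $(w\ \overline\Xi)$ are thematic, $t>0$, $\|\Psi\|_\infty\le t$, and $u$ is a unimodular scalar function such that $T_u$ is Fredholm of index $k>0$.

A *chain* of length $r$ is a sequence of steps
$$\Phi_0=\Phi,\qquad \Phi_{j-1}=t_ju_j\overline w_jv_j^*+\Xi_j\Phi_j\Theta_j^T\quad(1\le j\le r).$$
Its *indices* are $k_j=\operatorname{ind}T_{u_j}$. The chain is a *partial thematic factorization of order $r$* if $\|H_{\Phi_r}\|<t_r$, and a *thematic factorization* if $\Phi_r=0$. These are the definitions of [PY1, AP1], written recursively.

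The numbers $t_1\ge\dots\ge t_r$ are the $r$ largest singular values of $\Phi(\zeta)$, so they do not depend on the chain. A *block* is a maximal interval of $\{1,\dots,r\}$ on which $t_j$ is constant. A factorization is *monotone* if its indices are nonincreasing on each block.

### Previous results

Peller and Young [PY1] introduced thematic factorizations to describe the error in superoptimal analytic approximation, and observed that the indices depend on the factorization. Suppose that
$$\|H_\Phi\|_e<t_r, \tag{2}$$
which is automatic for $\Phi\in H^\infty+C$. The following is known.

* The sum of the indices in each block is an invariant of $\Phi$ [PY2, PT].
* If $\Phi$ has a partial thematic factorization of order $r$, then it has a monotone one, and the monotone indices are unique. This is the main theorem of Alexeev and Peller [AP1].
* Condori [C] constructed factorizations with nondecreasing indices, and many others. He found all index sequences for $2\times2$ unitary-valued functions.

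To my knowledge, no complete description was known in general.

### New results

Let $a$ be a multiset of $\rho$ integers. Define $\mathcal K(a)$ to be the set of $k\in\mathbb Z^\rho$ for which there are an ordering $(b_1,\dots,b_\rho)$ of $a$ and integers $\phi_{ij}\ge0$ with
$$k_i=b_i-\sum_j\phi_{ij}+\sum_j\phi_{ji},\qquad \phi_{ij}=0\ \text{ unless } i<j \text{ and } b_i\le b_j. \tag{3}$$
In words: order $a$, and let each entry give units to later entries that are at least as large. We call $(b,\phi)$ a *witness* for $k$.

**Theorem 1.** Suppose that $\Phi$ has a partial thematic factorization of order $r$ and satisfies (2). Then there are multisets $a^J$ of $|J|$ positive integers, one for each block $J$, with the following property. A sequence $(k_1,\dots,k_r)$ of positive integers is the index sequence of a partial thematic factorization of $\Phi$ if and only if
$$(k_j)_{j\in J}\in\mathcal K(a^J)\quad\text{for every block }J.$$
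The only nonincreasing sequence in $\mathcal K(a^J)$ is the nonincreasing ordering of $a^J$.

This contains the theorem of [AP1], and shows that the monotone indices determine all other index sequences. It covers thematic factorizations too, because $\Phi_r=0$ just means that $\Phi(\zeta)$ has rank $r$.

For example, $\operatorname{diag}(\bar z^2,\bar z^6)$ has exactly the three index sequences $(6,2),(2,6),(1,7)$ exhibited in [AP1]. For a block with monotone indices $\alpha\ge\beta\ge\gamma$, the possible sequences are the positive triples with sum $\alpha+\beta+\gamma$ that satisfy at least one of these six conditions:
$$\begin{array}{lll}
k_1=\alpha,\ k_2=\beta;\quad& k_1=\alpha,\ k_2\le\gamma;\quad& k_1\le\beta,\ k_3=\gamma;\\
k_1\le\beta,\ k_2\le\gamma;& k_2\ge\alpha,\ k_3\ge\beta;& k_1\le\gamma,\ k_3\ge\alpha.
\end{array}$$

One might hope to replace the search over orderings in (3) by a majorization condition or some other efficiently checkable criterion. This is impossible unless $\mathrm P=\mathrm{NP}$.

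**Theorem 2.** The following problem is NP-complete, even when the input is written in unary. Given positive integers $a_1,\dots,a_r$ and $k_1,\dots,k_r$, decide whether $\operatorname{diag}(\bar z^{a_1},\dots,\bar z^{a_r})$ has a thematic factorization with indices $k_1,\dots,k_r$.

Finally, we determine which half of the Alexeev–Peller theorem needs (2).

**Theorem 3.**

(a) For every bounded matrix function, any two monotone partial thematic factorizations of the same order have the same indices.

(b) There is a $2\times2$ unitary-valued function that has a thematic factorization but no monotone one. It satisfies $\|H_\Phi\|_e=t_2=1$, so the strict inequality in (2) cannot be relaxed in Theorem 1.

The proof of Theorem 1 translates factorizations into complete flags in a vector bundle on the Riemann sphere $\mathbf P^1$. Single short exact sequences of such bundles were classified by Lin and Lysek [LL]. Condition (3) is an analogue for complete flags of their "balancing data", an idea they credit to E. Larson.

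## 2. Preliminaries

We use the following published facts.

**(F1)** [PY1; P, Ch. 14]. If $G$ is co-outer, $g\in L^2$ and $Gg\in H^2$, then $g\in H^2$. Every nonzero $f\in H^2(\mathbb C^n)$ equals $\xi v$, with $\xi\in H^2$ scalar and $v$ inner and co-outer. Every such $v$ is the first column of a thematic function.

**(F2)** [PT, Theorems 5.1 and 6.3; see also AP1, §4]. If (1) is a step and $\|H_\Phi\|_e<t$, then $\Theta$ and $\Xi$ have left inverses in $H^\infty$, and $\|H_\Psi\|_e\le\|H_\Phi\|_e$.

**(F3)** Coburn's lemma [P, Ch. 3]. If $u\ne0$ is scalar, then $T_u$ or $T_u^*$ is injective.

We also use the Birkhoff–Grothendieck theorem: every vector bundle on $\mathbf P^1$ is isomorphic to $\mathcal O(a)=\bigoplus_i\mathcal O(a_i)$ for a unique multiset $a$.

### Comparing two chains

For a chain put $P_j=\Theta_1\cdots\Theta_j$ and $Q_j=\Xi_1\cdots\Xi_j$, with $P_0=I$ and $Q_0=I$. These functions are inner and co-outer. Induction from (1) gives
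$$Q_j^*\Phi=\Phi_jP_j^T,\qquad \Phi\overline P_j=Q_j\Phi_j,\qquad P_j^T\Phi^*\Phi=\Phi_j^*\Phi_jP_j^T. \tag{4}$$
Let $N_j=\ker P_j^T$, taken pointwise. The vectors $\overline P_{i-1}v_i$, $i\le j$, form an orthonormal basis of $N_j$. They are eigenvectors of $\Phi^*\Phi$ with eigenvalues $t_i^2$. Since $\Phi\overline P_{i-1}v_i=t_iu_iQ_{i-1}\overline w_i$, we also have $\Phi N_j=\ker Q_j^*$.

The next lemma is a variant of [AP1, Theorem 3.3].

**Lemma 4.** Take two chains for $\Phi$, the second marked by primes, and suppose that $N_i'\subset N_j$. Then there are $Y,Z\in H^\infty$ such that
$$P_j^T=YP_i'^T,\qquad \Phi_jY=Z^*\Phi_i',\qquad \Phi_j^*\Phi_jY=Y\Phi_i'^*\Phi_i'.$$
If $i=j$, then $Y$ and $Z$ are constant unitary matrices.

*Proof.* We also have $\ker Q_i'^*\subset\ker Q_j^*$. Thus the pointwise ranges of $P_j$ and $Q_j$ lie in those of $P_i'$ and $Q_i'$. Hence $P_j=P_i'Y^T$ and $Q_j=Q_i'Z$ with $Y,Z$ bounded, and $Y,Z\in H^\infty$ by (F1).

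By (4), the two remaining identities hold after right multiplication by $P_i'^T$, which is pointwise surjective. If $i=j$, then $Y,Z$ are unitary-valued, and by symmetry their inverses are analytic. So they are constant. ∎

### The spaces $M_d$

For $t>0$ and $d\in\mathbb Z$ put
$$M_d^t(\Phi)=\{f\in H^2(\mathbb C^n):\ \Phi^*\Phi f=t^2f,\ \ \Phi f\in z^d\,\overline{H^2(\mathbb C^m)}\}.$$
The bar denotes complex conjugation. We omit $t$ when it is fixed.

Let $u$ be unimodular with $T_u$ Fredholm of index $k$. Then $M_d^t(tu)=\ker T_{z^{-d-1}u}$, so by (F3)
$$\dim M_d^t(tu)=\max(0,d+k+1),\qquad M_d^s(tu)=0\quad(s\ne t). \tag{5}$$

**Lemma 5.** For every step (1), every $s>0$ and every $d$, the sequence
$$0\to M_d^s(tu)\xrightarrow{\ v\ }M_d^s(\Phi)\xrightarrow{\ \Theta^T\ }M_d^s(\Psi)$$
is exact. If $s=t>\|H_\Phi\|_e$ and $d\ge-k-1$, the last map is onto.

*Proof.* The maps are well defined by (1) and (4), and $\Theta^Tv=0$. Suppose that $f\in M_d^s(\Phi)$ and $\Theta^Tf=0$. Then $f=\xi v$ with $\xi\in L^2$ and $t^2\xi=s^2\xi$. Moreover $z^d\overline{\Phi f}=tz^d\overline{u\xi}\,w\in H^2$. By (F1), both $\xi$ and $z^d\overline{u\xi}$ lie in $H^2$. Hence $\xi\in M_d^s(tu)$.

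For surjectivity we use the lifting argument of [PY2], as in [AP1, Lemma 4.4]. By (F2), choose $A,B\in H^\infty$ with $A\Theta=I$ and $B\Xi=I$. Given $g\in M_d^t(\Psi)$, put $f=A^Tg+qv$ with $q\in H^2$. Then $\Theta^Tf=g$ and
$$\Phi^*\Phi f=t^2vv^*f+\overline\Theta\Psi^*\Psi g=t^2f.$$
Since $\Xi=\Xi\Xi^*B^*=(I-\overline ww^T)B^*$, we have
$$\Phi f=B^*\Psi g+\overline w\,\bigl(tuq+tuv^*A^Tg-w^TB^*\Psi g\bigr).$$
The first term lies in $z^d\overline{H^2}$. The operator $T_{z^{-d-1}u}$ has index $d+k+1\ge0$, so it is onto by (F3). We can therefore choose $q$ so that the bracket also lies in $z^d\overline{H^2}$. Then $f\in M_d^t(\Phi)$. ∎

## 3. Complete flags on $\mathbf P^1$

A *flag of type $k$* in a bundle $E$ of rank $\rho$ is a sequence of subbundles $0=E_0\subset\dots\subset E_\rho=E$ with $E_i/E_{i-1}\cong\mathcal O(k_i)$.

**Proposition 6.** The bundle $\mathcal O(a)$ has a flag of type $k$ if and only if $k\in\mathcal K(a)$.

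The description of a single quotient used below is the corank one case of the Hong–Larson criterion recalled in [LL, §2.1]. We include its proof.

*Proof.* We use induction on $\rho$. The case $\rho=1$ is trivial.

*Necessity.* Write $a_1\le\dots\le a_\rho$ and $E/E_1\cong\mathcal O(c)$, with $c_1\le\dots\le c_{\rho-1}$. The surjection $E\to\bigoplus_{l\le i}\mathcal O(c_l)$ kills every summand of degree greater than $c_i$. If $c_i<a_{i+1}$, it therefore induces a surjection
$$\bigoplus_{l\le i}\mathcal O(a_l)\to\bigoplus_{l\le i}\mathcal O(c_l).$$
The ranks are equal, so this is an isomorphism, and $c_l=a_l$ for $l\le i$.

Let $p-1$ be the largest $i$ with $c_i<a_{i+1}$, taking $p=1$ if there is none. Let $a'_1\le\dots\le a'_{\rho-1}$ be $a$ with $a_p$ deleted. Then
$$c_l=a'_l\quad(l<p),\qquad c_l\ge a'_l\ge a_p\quad(l\ge p). \tag{6}$$

By induction, $(k_2,\dots,k_\rho)$ has a witness consisting of an ordering $(c_{\sigma(2)},\dots,c_{\sigma(\rho)})$ and numbers $\phi_{ij}$ with $i,j\ge2$. Choose $\sigma$ to be increasing on each set of positions that carry the same value of $c$. Then $\phi_{ij}>0$ implies $\sigma(i)<\sigma(j)$. Put
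$$b_1=a_p,\qquad b_i=a'_{\sigma(i)},\qquad \phi_{1i}=c_{\sigma(i)}-b_i\qquad(i\ge2).$$
By (6) and the choice of $\sigma$, all $\phi_{ij}$ are nonnegative, and $\phi_{ij}>0$ implies $b_i\le b_j$. The equations in (3) hold for $i\ge2$ by construction. They hold for $i=1$ because $\sum k_i=\sum a_i$.

*Sufficiency.* Take a witness with $\sum\phi_{ij}$ minimal. No index both gives and receives, since a unit passed along $i\to j\to l$ could be passed directly from $i$ to $l$.

Put $c_j=b_j+\phi_{1j}$ for $j\ge2$. If $i\ge2$ and $\phi_{ij}>0$, then $c_i=b_i\le b_j\le c_j$. Hence $(k_2,\dots,k_\rho)\in\mathcal K(c)$. By induction it suffices to construct a surjection $\mathcal O(b)\to\mathcal O(c)$, since its kernel will be a line subbundle of degree $k_1$.

On the summands with $b_j<b_1$ use the identity. List the other indices as $j_0=1,j_1,\dots,j_s$, with $b_{j_0}\le\dots\le b_{j_s}$. In homogeneous coordinates $[X:Y]$, use the map
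$$(f_0,\dots,f_s)\mapsto\Bigl(X^{c_{j_l}-b_{j_{l-1}}}f_{l-1}+Y^{c_{j_l}-b_{j_l}}f_l\Bigr)_{l=1}^s .$$
All exponents are nonnegative. One maximal minor is a power of $X$ and another is a power of $Y$, so the map is onto at every point. ∎

If $k$ is nonincreasing, then $H^1(\mathbf P^1,\mathcal O(k_i-k_j))=0$ for $i<j$, so every flag of type $k$ splits. Thus the only nonincreasing element of $\mathcal K(a)$ is the nonincreasing ordering of $a$. This is the last assertion of Theorem 1.

## 4. Proof of Theorem 1

### The bundle of a matrix function

Fix $t>0$, and suppose that
$$\|\Phi\|_\infty\le t,\qquad\|H_\Phi\|_e<t. \tag{7}$$
Every $f\in M_d=M_d^t(\Phi)$ satisfies $\|H_{z^{-d-1}\Phi}f\|=t\|f\|$. Since $\|H_{z^{-d-1}\Phi}\|_e=\|H_\Phi\|_e<t$, the space $M_d$ is finite-dimensional. These spaces increase with $d$ and have zero intersection. Hence $M_d=0$ for all sufficiently negative $d$.

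Let $\ell_d(f)\in\mathbb C^m$ be the $d$th Fourier coefficient of $\Phi f$. The kernel of $\ell_d$ on $M_d$ is $M_{d-1}$. Also $zM_d\subset M_{d+1}$ and $\ell_{d+1}(zf)=\ell_d(f)$, so the spaces $\ell_d(M_d)$ increase with $d$.

We can therefore choose finitely many integers $e_i$ and functions $f_i\in M_{-e_i}$ such that, for every $d$, the vectors $\ell_{-e_i}(f_i)$ with $-e_i\le d$ form a basis of $\ell_d(M_d)$. The corresponding functions $z^{d+e_i}f_i$ form a basis of $M_d/M_{d-1}$. By induction on $d$,
$$M_d=\bigoplus_i\{pf_i:\ p\in\mathbb C[z],\ \deg p\le d+e_i\}.$$
Thus, with $E(\Phi)=\bigoplus_i\mathcal O(e_i)$, we have identifications
$$M_d(\Phi)=H^0\bigl(\mathbf P^1,E(\Phi)(d)\bigr).$$

A $\mathbb C[z]$-linear map $\bigcup_dM_d(\Phi)\to\bigcup_dM_d(\Psi)$ that sends each $M_d$ into $M_d$ is given in these bases by a polynomial matrix. Its entries have degrees at most $e'_j-e_i$, where $E(\Psi)=\mathcal O(e')$. It is therefore induced by a bundle map $E(\Phi)\to E(\Psi)$.

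Now take a step (1) with this value of $t$ and with index $k$. By (F2), $\Psi$ satisfies (7). By (5), $E(tu)=\mathcal O(k)$. Lemma 5 gives a complex
$$0\to\mathcal O(k)\to E(\Phi)\to E(\Psi)\to0 \tag{8}$$
whose global sections form an exact sequence after every sufficiently large twist. By Serre's theorems, (8) is exact. So every step determines a line subbundle of $E(\Phi)$ of degree $k$, with quotient $E(\Psi)$. The converse also holds.

**Lemma 7.** Under (7), every line subbundle $\mathcal L\subset E(\Phi)$ of positive degree comes from a step with this value of $t$.

*Proof.* Let $k=\deg\mathcal L$. A nonzero section of $\mathcal L(-k)$ is a function $f\in M_{-k}\subset M_{-1}$. By (F1), write $f=\xi v$ and $\bar z\,\overline{\Phi f}=\eta w$, and complete $v,w$ to thematic functions $(v\ \overline\Theta)$ and $(w\ \overline\Xi)$.

Since $\Phi^*\Phi f=t^2f$, we have $|\eta|=t|\xi|$. So $u=\bar z\bar\eta/(t\xi)$ is unimodular, and
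$$\Phi v=tu\overline w,\qquad\Phi^*\overline w=t\bar uv.$$
This gives (1) with $\Psi=\Xi^*\Phi\overline\Theta$, and $\|\Psi\|_\infty\le t$.

The identity $tH_uh=\mathbb P_-\bigl(w^TH_\Phi(vh)\bigr)$ shows that $\|H_u\|_e<1$. Hence $T_u^*T_u=I-H_u^*H_u$ is Fredholm, so $T_u$ has closed range and finite-dimensional kernel. Since $T_u\xi=0$, (F3) shows that $T_u$ is Fredholm of positive index.

We have obtained a step. Since $\Theta^Tf=0$, its line subbundle in (8), twisted by $-k$, has $f$ as a section. Two line subbundles that agree generically are equal, so this subbundle is $\mathcal L$. ∎

Let $E^+$ be the sum of the summands of positive degree in a bundle $E$. Any line subbundle $\mathcal L$ of positive degree lies in $E^+$. All summands of the quotient $E^+/\mathcal L$ have positive degree, so
$$(E/\mathcal L)^+=E^+/\mathcal L. \tag{9}$$
Under (7) we also have
$$E^+(\Phi)=0\iff M_{-1}(\Phi)=0\iff\|H_\Phi\|<t. \tag{10}$$
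Indeed, $M_{-1}(\Phi)=\{f:\|H_\Phi f\|=t\|f\|\}$, and if $\|H_\Phi\|=t$, the norm is attained because the essential norm is smaller.

### Completion of the proof

We use induction on the number of blocks. Let $\{1,\dots,\rho\}$ be the first block, put $t=t_1$, and write $E^+(\Phi)\cong\mathcal O(a)$.

Every partial thematic factorization of order $r$ has $\|H_{\Phi_\rho}\|<t$. This holds by definition if $\rho=r$, and because $\|\Phi_\rho\|_\infty=t_{\rho+1}<t$ otherwise. By (8)–(10), its first $\rho$ steps give a flag of type $(k_1,\dots,k_\rho)$ in $E^+(\Phi)$. Thus $a$ has $\rho$ elements, and $(k_1,\dots,k_\rho)\in\mathcal K(a)$ by Proposition 6.

Conversely, let $(k_1,\dots,k_\rho)\in\mathcal K(a)$ have positive entries. Take a flag of this type in $E^+(\Phi)$. Apply Lemma 7 successively, using (8) and (9) to pass the flag to the next quotient. We obtain a chain of length $\rho$ with these indices, and $\|H_{\Phi_\rho}\|<t$ by (10). If $\rho=r$, we are done.

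Suppose that $\rho<r$. The $t^2$-eigenspace of $\Phi^*\Phi$ then has dimension $\rho$, so it equals $N_\rho$ for every chain of length $\rho$. By Lemma 4, the function $\Phi_\rho$ is independent of the chain up to constant unitary factors. Such factors can be absorbed into the thematic functions of the next step. Hence the set of possible continuations $(k_{\rho+1},\dots,k_r)$ does not depend on the first $\rho$ steps.

Finally, $\|H_{\Phi_\rho}\|_e<t_r$ by (F2). The induction hypothesis, applied to $\Phi_\rho$, describes these continuations and completes the proof. ∎

## 5. Proof of Theorem 2

The function $\operatorname{diag}(\bar z^{a_i})$ is continuous and has monotone indices $a$. By Theorem 1, the problem is to decide whether $k\in\mathcal K(a)$. A witness in which no index both gives and receives has polynomial size, so the problem is in NP.

For hardness we reduce from Bin Packing, which is strongly NP-complete [GJ, problem SR1]. It asks whether items of given integer sizes in $[1,C]$ fit into $m$ bins of capacity $C$. The reduction passes through a simple machine.

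### 5.1. A list machine

The machine holds a list of integers, initially $(0)$. A *program* is a fixed sequence of instructions. Each acts on a specified entry or pair of adjacent entries:

* ADD$(c)$ replaces $x$ by $x+c$.
* COPY replaces $x$ by $(x,x)$.
* MAX replaces $(x,x')$ by $\max(x,x')$.
* SWITCH$(\Delta)$, with $\Delta>0$, freely chooses $\delta\in\{0,\Delta\}$ and replaces $(x,x')$ by $(y,y+\delta)$, where $y=\max(x,x'-\delta)$.

The final list must have one entry. A run is *accepting* if that entry is at most $0$.

**Lemma 8.** From a unary Bin Packing instance one can construct in polynomial time a program, with unary constants, that has an accepting run exactly when the items can be packed.

*Proof.* Put $K=2C+1$. We use two subroutines.

FORK$(p)$, for $1\le p\le C$, acts on one entry $x$ in three stages.

1. Form $(x,x+K)$, apply SWITCH$(K+p)$, and subtract $K$ from the second entry. The result $(\alpha,s)$ is $(x+K,x)$ or $(x,x+p)$.
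2. Using COPY, ADD and MAX, insert $\max(\alpha-K,s-p)=x$ between $\alpha$ and $s$.
3. Apply SWITCH$(K)$ to $(x,s)$.

The possible outcomes $(\alpha,y,\beta)$ are exactly
$$(x,x,x+K),\quad(x,x+p,x+p),\quad(x+K,x,x),\quad(x+K,x,x+K). \tag{11}$$

JOIN acts on a pair $(\beta,\alpha)$. Add $K$ to the second entry, apply SWITCH$(2K)$, subtract $K$ and $2K$ from the two entries respectively, and apply MAX. The possible outcomes are
$$\max(\beta-K,\alpha)\quad\text{and}\quad\max(\beta,\alpha-K).$$
Both are at least $\min(\beta,\alpha)$.

The program first creates the list $(x_1,\dots,x_m)=(0,\dots,0)$. For each item, of size $p$, it performs the following round.

1. Apply FORK$(p)$ to every $x_j$, obtaining $(\alpha_j,y_j,\beta_j)$.
2. JOIN each pair $(\beta_j,\alpha_{j+1})$ to an entry $\gamma_j$. Put $\gamma_0=\alpha_1$ and $\gamma_m=\beta_m$.
3. Subtract $C$ from every $\gamma_j$. Use MAX to merge the first of these entries into $y_1$, and each of the others into its left neighbour $y_j$. The result is the new list $(x_1,\dots,x_m)$.

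At the end the program computes $\max_jx_j-C$.

Suppose that a packing exists and puts the current item in bin $l$. In (11), choose the first outcome for $j<l$, the second for $j=l$, and the third for $j>l$. The JOINs can then be chosen so that every $\gamma_j\le C$. Consequently the $x_j$ record exactly the loads of the bins, and the run accepts.

Conversely, in every run the $x_j$ are nonnegative and do not decrease from round to round. In an accepting run they never exceed $C$, so every $\gamma_j$ is at most $2C<K$.

Suppose that in some round no FORK has the second outcome in (11). Then $\alpha_j\ge K$ or $\beta_j\ge K$ for each $j$. From $\alpha_1=\gamma_0<K$ we get $\beta_1\ge K$. Then $\gamma_1<K$ gives $\alpha_2<K$. Continuing, we reach $\gamma_m=\beta_m\ge K$, a contradiction.

So each item's size is added to at least one $x_j$. Assigning the item to such a bin gives a packing. ∎

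### 5.2. Encoding a program by a pair $(a,k)$

Given a program, put $L=2(1+\sum|c|+\sum\Delta)$, summing over its instructions. In every run, all entries have absolute value less than $L/2$.

We construct a sequence of *events*, each a pair (level, supply). When the list has $q$ entries, we keep *active* levels $\lambda_0>\lambda_1>\dots>\lambda_q$. At first, levels are just linearly ordered symbols. A new level placed *immediately above* $\lambda$ lies below all existing levels that are above $\lambda$. Active levels are renumbered after each instruction.

* **Start.** Create $\lambda_0>\lambda_1$ and write $(\lambda_0,L),(\lambda_1,L)$.
* **ADD$(c)$ at $j$.** Write $(\lambda_{j-1},c),(\lambda_j,-c)$.
* **COPY at $j$.** Create an active level $\mu$ immediately above $\lambda_j$ and write $(\mu,L)$.
* **MAX at $j,j+1$.** Write $(\lambda_j,-L)$ and deactivate $\lambda_j$.
* **SWITCH$(\Delta)$ at $j,j+1$.** Create $\mu<\nu$ immediately above $\lambda_{j+1}$ and write
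$$(\lambda_j,-L),\ (\nu,0),\ (\lambda_j,-\Delta),\ (\mu,\Delta),\ (\nu+\Delta,0),\ (\mu,L). \tag{12}$$
Then $\mu$ replaces $\lambda_j$ as an active level. The level $\nu$ is never active.
* **End.** Write $(\lambda_0,-L),(\lambda_1,-L)$.

Let $r$ be the number of events and put $R=100r^2L$. Give the created levels the values $R,2R,3R,\dots$ in increasing order; $\nu+\Delta$ is then an ordinary sum. If the $i$th event is $(b_i^0,s_i^0)$, define
$$a=\{b_1^0,\dots,b_r^0\},\qquad k_i=b_i^0-s_i^0.$$
These are positive integers of polynomial magnitude. It remains to prove that $k\in\mathcal K(a)$ if and only if the program has an accepting run.

For any ordering $b$ of $a$, call the pairs $(b_i,b_i-k_i)$ its events. To *flip* a switch means to exchange its values $\nu$ and $\nu+\Delta$ in $b^0$. This changes the second and fifth events in (12) to $(\nu+\Delta,\Delta)$ and $(\nu,-\Delta)$. A flipped switch will correspond to $\delta=0$, and an unflipped one to $\delta=\Delta$.

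### 5.3. An accepting run gives a witness

Flip the switches at which the run chooses $\delta=0$. Interpret an event $(\lambda,s)$ as depositing $s$ units at level $\lambda$, or withdrawing $-s$ units if $s<0$. Units may be moved to higher levels at any time.

It suffices to perform all events with nonnegative stocks and nothing left at the end. We then obtain (3) by letting $\phi_{ij}$ count the units deposited by event $i$ and withdrawn by event $j$.

Represent the list $(x_1,\dots,x_q)$ by keeping
$$L+x_{j+1}-x_j\ \text{ units at level }\lambda_j\qquad(0\le j\le q,\ \ x_0=x_{q+1}=0),$$
and no units elsewhere. These stocks are nonnegative. Moving a unit from $\lambda_j$ to $\lambda_{j-1}$ raises $x_j$ by one.

The events for Start, ADD and COPY produce the required stocks directly. Before MAX, raise both entries to their maximum, which leaves exactly $L$ units at $\lambda_j$. Before End, raise the remaining entry to $0$.

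Before SWITCH, raise the two entries to $(y,y+\delta)$. The first event in (12) then leaves $\delta$ units at $\lambda_j$.

* If $\delta=\Delta$, the third event withdraws these units.
* If $\delta=0$, the third event withdraws the deposit of the second, and the fifth withdraws the deposit of the fourth. Both deposits move upward.

In either case $\lambda_j$ ends empty and $\mu$ holds $L+\delta$ units, as required.

### 5.4. A witness gives an accepting run

Let $(b,\phi)$ be any witness. We first show that $b$ differs from $b^0$ only by flips. By (3),
$$\sum_ib_i(k_i-b_i)=\sum_{i,j}\phi_{ij}(b_j-b_i)\ge0.$$
Since $\sum b_i^2=\sum(b_i^0)^2$, $|s_i^0|\le L$ and $0<b_i^0\le rR+L$, it follows that
$$\sum_i(k_i-b_i)^2\le\sum_ik_i^2-\sum_i(b_i^0)^2\le rL(2rR+3L)\le\tfrac{3}{100}R^2.$$
Hence $|b_i-b_i^0|<R/5+L<R-L$. Distinct values in $a$ differ by at least $R-L$, except for the pairs $\nu,\nu+\Delta$, whose members each occur once. This proves the assertion.

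Consider the run specified by these flips. After $\tau$ events of $b$, define
$$G(\lambda)=\sum_{i\le\tau<j,\ b_i>\lambda}\phi_{ij}.$$
This function vanishes before the first event and after the last. It has two further properties.

(i) It is nonincreasing in $\lambda$. If no event so far has its level in $(\lambda,\mu]$, then $G(\lambda)=G(\mu)$.

(ii) An event $(\beta,s)$ leaves $G(\lambda)$ unchanged for $\lambda\ge\beta$. For $\lambda<\beta$ it gives $G_{\rm new}(\lambda)\ge G_{\rm old}(\lambda)+s$.

Property (ii) follows from (3), since an event receives units only from levels at most its own.

We claim that between instructions
$$G(\lambda_j)\ge jL+x_j\qquad(1\le j\le q). \tag{13}$$
For Start and ADD this follows from (ii). For COPY use also $G(\mu)=G(\lambda_j)$, which holds before the event by (i). After MAX, in the old numbering, (ii) gives $G(\lambda_{j+1})\ge jL+x_{j+1}$. Also $G(\lambda_{j+1})\ge G(\lambda_j)\ge jL+x_j$. This proves (13) for the merged entry, and (ii) handles the others.

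For SWITCH put $g=G-jL$. Throughout the six events, $g(\lambda_j)\ge x_j$. After the first event, (i) and (ii) give
$$g(\nu)=g(\mu)=g(\lambda_{j+1})\ge\max(x_j,x_{j+1}).$$

*Unflipped case.* Here $y=\max(x_j,x_{j+1}-\Delta)$. After the third event, $g(\mu)\ge x_{j+1}-\Delta$ and $g(\mu)\ge g(\lambda_j)\ge x_j$. Hence $g(\lambda_{j+1})\ge g(\mu)\ge y$. After the sixth event, $g(\mu)\ge y$ and $g(\lambda_{j+1})\ge y+\Delta+L$.

*Flipped case.* Here $y=\max(x_j,x_{j+1})$. The second and third events lie above $\nu$ and have total supply zero. The remaining events have levels at most $\nu$. So after the fifth event,
$$g(\lambda_{j+1})\ge g(\mu)\ge g(\nu)\ge y.$$
After the sixth, $g(\mu)\ge y$ and $g(\lambda_{j+1})\ge y+L$.

In both cases (13) holds for the two new entries. It persists for the others because the six supplies sum to zero. This proves the claim.

Applying (ii) to the two End events now gives $0=G(\lambda_1)\ge x_1$. The run accepts, and Theorem 2 is proved. ∎

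By Proposition 6, it is also strongly NP-complete to decide whether $\mathcal O(a)$ has a flag of a prescribed type. In contrast, the criterion of [LL] for a single short exact sequence can be checked in polynomial time.

## 6. Proof of Theorem 3

**(a)** The argument is modelled on the uniqueness of the Harder–Narasimhan filtration. It does not use (F2).

Take two monotone partial thematic factorizations of order $r$, the second marked by primes. Order the pairs $\pi_j=(t_j,k_j)$ and $\pi'_j=(t_j,k'_j)$ lexicographically. Both sequences are nonincreasing. Put
$$J(i)=\#\{j:\pi_j\ge\pi'_i\},\qquad J(0)=0.$$
The function $J$ is nondecreasing. We prove by induction that $N'_i\subset N_{J(i)}$. This is trivial for $i=0$.

Let $i\ge1$, and abbreviate $M^{t_i}_{-k'_i}$ to $M$. By (5) there is a nonzero $\xi\in M(t_iu'_i)$. Then $\xi v'_i\in M(\Phi'_{i-1})$.

For $J(i)\le j\le r$, the induction hypothesis gives $N'_{i-1}\subset N_j$. The corresponding function $Y=P_j^T\overline{P'_{i-1}}$ of Lemma 4 maps $M(\Phi'_{i-1})$ into $M(\Phi_j)$. Hence
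$$g_j:=P_j^T\,\overline{P'_{i-1}}\,\xi v'_i\in M(\Phi_j).$$
We have $g_r=0$, since otherwise $\|H_{\Phi_r}\|\ge t_i\ge t_r$.

If $j>J(i)$, then $\pi_j<\pi'_i$, so $M(t_ju_j)=0$ by (5). By Lemma 5, $\Theta_j^T$ is injective on $M(\Phi_{j-1})$. Since $g_j=\Theta_j^Tg_{j-1}$, downward induction gives $g_{J(i)}=0$. As $\xi\ne0$ almost everywhere, this means that $\overline{P'_{i-1}}v'_i\in N_{J(i)}$. Thus $N'_i\subset N_{J(i)}$.

Comparing dimensions gives $i\le J(i)$, that is, $\pi_i\ge\pi'_i$. By symmetry, $k_i=k'_i$ for all $i$.

**(b)** Let $B$ be the Blaschke product with zeros $\omega_l=1-2^{-l}$, $l\ge1$, and let $S(z)=\exp\bigl(-\frac{1+z}{1-z}\bigr)$. These inner functions are coprime. Hence
$$v=\tfrac1{\sqrt2}(B,S)^T,\qquad\Theta=\tfrac1{\sqrt2}(-S,B)^T$$
define a thematic function $(v\ \overline\Theta)$. The unitary-valued function
$$\Phi=\begin{pmatrix}\bar z\,v^*\\ \bar z^2\,\Theta^T\end{pmatrix}$$
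has a thematic factorization with $t_1=t_2=1$, $\Phi_1=\bar z^2$, and indices $(1,2)$.

Let $f=(f_1,f_2)^T\in M^1_{-1}(\Phi)$. By Lemma 5, $p=\Theta^Tf$ belongs to $M^1_{-1}(\bar z^2)$, so it is a polynomial of degree at most one. The standard pointwise estimate in $H^2$ gives
$$|p(\omega_l)|\le|S(\omega_l)|\,|f_1(\omega_l)|\le e^{-2^l}\,2^{l/2}\|f_1\|_2.$$
This decays faster than every power of $1-\omega_l$, so $p=0$. By Lemma 5 again, $M^1_{-1}(\Phi)=\mathbb Cv$.

For any other thematic factorization, $M^1_{-1}(\Phi)$ contains the $k'_1$-dimensional space $v'_1M^1_{-1}(u'_1)$. Thus $k'_1=1$ and $N'_1=N_1$. By Lemma 4, $\Phi'_1$ is a unimodular constant times $\bar z^2$, so $k'_2=2$.

Every thematic factorization of $\Phi$ therefore has indices $(1,2)$, and none is monotone. Finally, $\|H_\Phi\|_e=1$, since otherwise Theorem 1 would give a monotone factorization. ∎
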